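\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\INPUT}{\item[{\bf Input:}]}

\title{Submodular Minimization under Persistent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a submodular function on $n$ elements when the value of every set is corrupted, once and for all, by independent additive noise. Repeating a query does not help in this model. Maximization under such noise has been studied for a decade. For minimization, the best guarantee we know of has an error that is $n$ times the noise on a single query. We show that:
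\begin{itemize}
\item There is a polynomial-time algorithm whose error is at most $4\tau+\epsilon$, where $\tau$ is the largest noise on any set it queries. For Gaussian noise with standard deviation $s$ this is $O(s\sqrt{\log n})$, and for noise in $[-s,s]$ it is $O(s)$;
\item For Gaussian, Laplace and uniform noise the error is optimal up to a constant factor, even among algorithms that query all $2^n$ sets;
\item The same guarantee holds for minimizing the Lov\'asz extension over a convex body, and for bounded noise that is arbitrarily correlated between nearby sets.
\end{itemize}
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
Let $N$ be a ground set of $n\geq 2$ elements. For $f:2^N\to\mathbb{R}$ write $f_S(i)=f(S\cup\{i\})-f(S)$. The function is \emph{submodular} if
$$f_S(i)\geq f_T(i)\qquad\text{for all } S\subseteq T\subseteq N \text{ and } i\notin T.$$
Equivalently, $f(S)+f(T)\geq f(S\cup T)+f(S\cap T)$ for all $S,T$. Submodular minimization asks for a set that attains $\OPT=\min_S f(S)$. It generalizes minimum cut, and it can be solved with polynomially many queries to an exact value oracle~\cite{GLS81,IFF01,Sch00}. We call $f(S)-\OPT$ the \emph{error} of a set $S$.

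Exact values matter to these algorithms. They order the elements, evaluate the $n+1$ prefixes of the order, and use consecutive differences as a subgradient. Each difference inherits the inaccuracy of the oracle, and the $n$ inaccuracies add up. If every answer is off by at most $\tau$, the resulting guarantee is an error of $O(n\tau)$~\cite{HJ20}. Yet in many applications the function is fitted to data or computed by a simulation, so some inaccuracy is built into every answer.
\begin{center}
\emph{Can a submodular function be minimized about as accurately as it can be evaluated?}
\end{center}
If an adversary chooses the inaccuracies, it cannot. The following is a standard application of the hiding arguments in~\cite{SV15,HS17}.

\begin{theorem*}[\ref{thm:adv}, informal]
With polynomially many queries to an oracle whose answers are adversarially perturbed by at most $\tau$, the error is $\Omega(\tau\sqrt{n/\log n})$ in the worst case.
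\end{theorem*}

At the other extreme, if every query receives fresh random noise, one can repeat queries and average, and only the number of queries is at issue~\cite{Ito19}.

\paragraph{Noisy oracles.} Hassidim and Singer~\cite{HS17} introduced a model between these two, in which the noise is random but belongs to the set rather than to the query. We use its additive form.

\begin{definition*}
A \textbf{noisy oracle} for $f$ returns $\tf(S)=f(S)+\xi_S$, where the variables $\xi_S$ are independent, have mean zero, and are drawn once for all queries. The noise has \textbf{scale} $\sigma$ if $\E[e^{|\xi_S|/\sigma}]\leq 2$ for every $S$.
\end{definition*}

The variables need not be identically distributed. Gaussian noise with standard deviation $s$, Laplace noise with density $e^{-|x|/s}/2s$, and noise supported in $[-s,s]$ all have scale $2s$.

For \emph{maximization}, persistent noise can be overcome in many settings at almost no cost in the approximation ratio~\cite{HS17,HS18,HWYZ22,BCFLL25}. These works do not treat minimization. We know of no earlier minimization result that benefits from the randomness of persistent noise, and by the theorem above an analysis that ignores the randomness must lose a factor of nearly $\sqrt n$. Even querying every set and returning the smallest answer can have error $\Omega(s\sqrt n)$ under Gaussian noise (Appendix~\ref{app:examples}).

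\subsection{Main result}
We show that the error need not accumulate over the elements at all.

\begin{theorem*}[\ref{thm:main}, informal]
There is a polynomial-time algorithm which, given a noisy oracle for a submodular function, returns with high probability a set of error at most $4\tau+\epsilon$. Here $\tau$ is the largest value of $|\xi_S|$ over the sets that the algorithm queries.
\end{theorem*}

The running time is polynomial in $n$, in $\sigma/\epsilon$, and in the logarithm of $\max_S|f(S)|/\epsilon$. Suppose that the values of $f$ are at most $2^{\mathrm{poly}(n)}$ times the scale of the noise. Together with a lower bound that holds for any number of queries (Theorem~\ref{thm:lower}), we obtain the optimal error in three standard cases:
\begin{itemize}
\item \textbf{Gaussian noise.} The optimal error is $\Theta(s\sqrt{\log n})$;
\item \textbf{Laplace noise.} The optimal error is $\Theta(s\log n)$. The upper bound holds for all noise of scale $O(s)$;
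\item \textbf{Bounded noise.} For noise in $[-s,s]$ we achieve $(4+\gamma)s$ for any fixed $\gamma>0$. For uniform noise no algorithm achieves $(2-\gamma)s$ with probability $1-o(1)$.
\end{itemize}

Our tool is the \emph{smoothing} idea of Hassidim and Singer. Fix a set $H$ of logarithmic size and average $\tf$ over all ways of including a subset of $H$. The noise then cancels, and one is left with a surrogate that can be evaluated accurately. In maximization one optimizes the surrogate and shows that sacrificing $H$ costs little. In minimization this fails. There is a function for which, whatever smoothing set is used, the minimizer of the surrogate is useless (Appendix~\ref{app:examples}).

We therefore use smoothed values only as \emph{constraints} on an unknown subgradient. There are two ingredients.
\begin{itemize}
\item \textbf{Smoothing has a known direction of bias.} Deleting random elements from a prefix can only raise the marginal contribution of the next element, and inserting random elements can only lower it. Each smoothing set thus gives accurate one-sided bounds on the true subgradient. A small linear program finds a vector that obeys these bounds for polynomially many smoothing sets at once;

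\item \textbf{Every set has a balanced window.} To show that this vector is nearly a subgradient, we must test it against an arbitrary set $A$. We slide a short window along the order until half of it lies in $A$, or until an end of the order makes this unnecessary. The half outside $A$ controls all elements after the window, and the half inside $A$ controls all elements before it. What remains is \emph{one} set, whose noisy value we must trust.
\end{itemize}

\subsection{Extensions}
The analysis needs only that the noise averages out on subcubes of logarithmic dimension. In Section~\ref{sec:ext} we use this to handle correlated noise and multiplicative noise, and we extend the algorithm to convex constraints.

\subsection{Applications}
\begin{itemize}
\item \textbf{Exact minimization.} Let $f$ be integer valued, with values of polynomial bit length. An exact minimizer can be found in polynomial time under Gaussian noise with $s\leq c/\sqrt{\log n}$, for a small constant $c$. It cannot be found reliably, in any amount of time, once $s\geq\sqrt{2/\ln n}$. The $O(n\tau)$ guarantee requires $s$ to be below $1/n$.

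\item \textbf{Cuts and covers.} The error bound $4\tau+\epsilon$ also holds for minimizing over nonempty proper subsets, which is the problem of interest for symmetric functions. The factor $2$ for vertex cover with a submodular cost~\cite{GKTW09,IN09} survives with an additive loss of $O(\tau+\epsilon)$.
\end{itemize}

\subsection{Paper organization}
Section~\ref{sec:cut} shows how to recover an approximate subgradient and is the core of the paper. Section~\ref{sec:min} gives the minimization algorithm and the matching lower bounds. The proofs for these sections are in Appendices~\ref{app:smooth}--\ref{app:min}. Section~\ref{sec:ext} contains the extensions, Section~\ref{sec:adv} the bound for adversarial noise, and Section~\ref{sec:related} further related work.

\section{Denoising a Subgradient}\label{sec:cut}
Fix an order of the elements. To ease notation assume that it is $1,\ldots,n$, and let $S_k=\{1,\ldots,k\}$ be its \emph{prefixes}, with $S_0=\emptyset$. For an affine function $\ell(z)=u_0+\sum_{i=1}^n u_iz_i$ we write $\ell(S)=\ell(\one_S)$ and $u(S)=\sum_{i\in S}u_i$.

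With an exact oracle, Edmonds' greedy rule~\cite{Edm70} takes $u_0=f(\emptyset)$ and $u_i=f_{S_{i-1}}(i)$. The resulting function $\ell^\star$ equals $f$ on the prefixes and is at most $f$ on every set. In this section we obtain both properties from a noisy oracle, up to an additive $O(\tau)$.

\subsection{Combinatorial averaging}
Let $w$ be a positive integer, which will be logarithmic in $n$. All smoothing sets have size $w$.

\begin{definition*}
The \textbf{upper} and \textbf{lower smooth marginals} of an element $i$ are
\begin{align*}
U(i,H)&:=2^{-w}\sum_{H'\subseteq H}f_{S_{i-1}\setminus H'}(i) &&\text{for } H\subseteq S_{i-1},\ |H|=w;\\
L(i,H)&:=2^{-w}\sum_{H'\subseteq H}f_{S_{i-1}\cup H'}(i) &&\text{for } H\subseteq N\setminus S_i,\ |H|=w.
\end{align*}
Their \textbf{noisy} versions $\widetilde U(i,H)$ and $\widetilde L(i,H)$ are defined with $\tf$ in place of $f$.
\end{definition*}

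Each of these is a difference of two averages over subcubes. The following condition is all that we need from the noise.

\begin{definition*}
An oracle $\tf=f+\xi$ is \textbf{$(w,\eta)$-balanced} if for all disjoint $B,H\subseteq N$ with $|H|=w$:
$$\Big|2^{-w}\sum_{H'\subseteq H}\xi_{B\cup H'}\Big|\leq\eta.$$
\end{definition*}

For such an oracle, $|\widetilde U-U|\leq 2\eta$ and $|\widetilde L-L|\leq 2\eta$ in all cases. The condition covers every subcube, so it does not matter that the order will later be chosen adaptively.

\subsection{The Smooth Cut Algorithm}
Let $m=\min\{2w,n\}$. The \emph{windows} are the intervals $W_p=\{p+1,\ldots,p+m\}$ for $0\leq p\leq n-m$. A \emph{window set} is a set $S$ with $S_p\subseteq S\subseteq S_{p+m}$ for some such $p$. Every prefix is a window set.

\subsubsection{The algorithm}
\textsc{Smooth-Cut} solves the following linear program in the variables $u_0,\ldots,u_n$ and $t$. In (\ref{lp:up}) and (\ref{lp:low}), $p$ ranges over all windows and $H$ over all subsets of $W_p$ of size $w$.
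\begin{align}
\text{minimize}\quad t\quad\text{subject to}\qquad
u_i&\leq \widetilde U(i,H)+2\eta &&\text{for all } i>p+m;\label{lp:up}\\
u_i&\geq \widetilde L(i,H)-2\eta &&\text{for all } 1\leq i\leq p;\label{lp:low}\\
\ell(S)&\leq \tf(S)+t &&\text{for all window sets } S;\label{lp:win}\\
\ell(S_k)&\geq \tf(S_k)-t &&\text{for all } 0\leq k\leq n.\label{lp:pre}
\end{align}

\begin{algorithm}[h]
\caption{\textsc{Smooth-Cut}}
\begin{algorithmic}[1]
\INPUT an order of $N$, parameters $w,\eta$
\STATE Query every set that agrees with some prefix outside some window
\STATE Solve the program (\ref{lp:up})--(\ref{lp:pre}), and report failure if it is infeasible
\RETURN the affine function $\ell$ of an optimal solution
\end{algorithmic}
\end{algorithm}

There are at most $n(n+1)4^w$ queries, and the program has $O(n^24^w)$ constraints. The algorithm does not need to know $\tau$.

\paragraph{Overview of the analysis.} There are three steps.
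\begin{enumerate}
\item Lemma~\ref{lem:balanced} shows that a noisy oracle is balanced for logarithmic $w$, even when $\eta$ is much smaller than $\sigma/n$;
\item Claim~\ref{clm:sandwich} places each smooth marginal between two true marginals. One side shows that $\ell^\star$ is feasible with $t=\tau$ (Claim~\ref{clm:feasible});
\item The other side, together with the balanced window of Claim~\ref{clm:window}, shows that \emph{every} feasible solution is nearly a lower bound on $f$ (Lemma~\ref{lem:cut}).
\end{enumerate}

\subsubsection{Smoothing guarantees}
\begin{lemma}\label{lem:balanced}
Let $0<\eta\leq\sigma$ and $0<\delta<1$, and suppose that
\begin{equation}\label{eq:w}
2^w\geq \frac{4\sigma^2}{\eta^2}\Big(n\ln 3+\ln\frac{2}{\delta}\Big).
\end{equation}
Then a noisy oracle of scale $\sigma$ is $(w,\eta)$-balanced with probability at least $1-\delta$.
\end{lemma}

The next claim is where submodularity enters.

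\begin{claim}\label{clm:sandwich}
Let $A\subseteq N$. Whenever the smooth marginals are defined:
\begin{enumerate}
\item[(a)] $U(i,H)\geq f_{S_{i-1}}(i)$ and $L(i,H)\leq f_{S_{i-1}}(i)$;
\item[(b)] if $H\cap A=\emptyset$, then $U(i,H)\leq f_{A\cap S_{i-1}}(i)$;
\item[(c)] if $H\subseteq A$ and $i\notin A$, then $L(i,H)\geq f_{A\cup S_{i-1}}(i)$.
\end{enumerate}
\end{claim}

Part (a) says that the smooth marginals are biased, and the bias may be arbitrarily large. Parts (b) and (c) say that the bias is harmless when we compare against $A$, provided that $H$ lies on the correct side of $A$.

\subsubsection{Approximation guarantee}
For the rest of this section the oracle is $(w,\eta)$-balanced, and $\tau$ is an upper bound on $|\xi_S|$ for the sets that \textsc{Smooth-Cut} queries.

\begin{claim}\label{clm:feasible}
The program has an optimal solution, and its value satisfies $0\leq t\leq\tau$.
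\end{claim}

We now need smoothing sets on both sides of $A$, located in the same short stretch of the order. They always exist, except at an end of the order where one of them is not needed.

\begin{claim}\label{clm:window}
For every $A\subseteq N$ there is a window $W_p$ such that:
\begin{enumerate}
\item[(i)] $p+m=n$ or $|W_p\setminus A|\geq w$; and
\item[(ii)] $p=0$ or $|W_p\cap A|\geq w$.
\end{enumerate}
\end{claim}

The window depends on $A$, but it appears only in the analysis. The algorithm imposes the constraints of all windows simultaneously. This gives the main lemma of the paper.

\begin{lemma}\label{lem:cut}
The function $\ell$ returned by \textsc{Smooth-Cut} satisfies:
\begin{enumerate}
\item[(a)] $\ell(S_k)\geq\tf(S_k)-\tau$ for every prefix $S_k$;
\item[(b)] $\ell(A)\leq f(A)+2\tau+4n\eta$ for every $A\subseteq N$.
\end{enumerate}
\end{lemma}

To prove (b) we turn $A$ into a window set in two moves. We first delete the elements of $A$ after the window, and then insert the missing elements before it. By (\ref{lp:up}) and (\ref{lp:low}), neither move decreases $\ell-f$ by more than $4\eta$ per element. On the window set that we reach, (\ref{lp:win}) bounds $\ell-f$ by $2\tau$. The proof is in Appendix~\ref{app:cut}.

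\section{Minimization under Noise}\label{sec:min}
We now use \textsc{Smooth-Cut} as the cutting oracle in the ellipsoid method, following the approach of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS81}. Each cut is inexact, but the final bound depends on the error of only one of them.

\subsection{The Smooth Ellipsoid Algorithm}
Assume that $|f(S)|\leq M$ for all $S$, and that $0<\epsilon\leq\sigma\leq M$. The bound $M$ can always be enlarged. Set
$$\eta=\frac{\epsilon}{8n},\qquad \alpha=\frac{\epsilon}{4M},\qquad T=1+\Big\lceil 2n(n+1)\ln\frac{\sqrt n}{\alpha}\Big\rceil,$$
and let $w$ be the least integer that satisfies (\ref{eq:w}).

\begin{algorithm}[h]
\caption{\textsc{Smooth-Ellipsoid}}
\begin{algorithmic}[1]
\INPUT $M,\sigma,\epsilon,\delta$
\STATE $E\leftarrow$ the ball of radius $\sqrt n/2$ centered at $(1/2,\ldots,1/2)$
\FOR{$T$ iterations}
\STATE $x\leftarrow$ the center of $E$
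\IF{$x\notin[0,1]^n$}
\STATE $a\leftarrow$ the outer normal of a facet of $[0,1]^n$ that $x$ violates
\ELSE
\STATE $\ell\leftarrow\textsc{Smooth-Cut}$ on an order of $N$ by decreasing $x_i$
\STATE $a\leftarrow\nabla\ell$, and exit the loop if $a=0$
\ENDIF
\STATE $E\leftarrow$ the smallest ellipsoid that contains $\{z\in E:\langle a,z-x\rangle\leq 0\}$
\ENDFOR
\RETURN a queried set $\hat S$ whose noisy value is smallest
\end{algorithmic}
\end{algorithm}

We describe the method in exact arithmetic. For the bit model one rounds the oracle's answers to multiples of $\eta$, which adds at most $\eta$ to each noise term and each average, and rounds the ellipsoids as in~\cite[Section 3.2]{GLS88}. This only changes the constants in $\eta$ and $T$.

\subsection{Approximation Guarantee}
\begin{theorem}\label{thm:main}
Let $f:2^N\to[-M,M]$ be submodular and given by a noisy oracle of scale $\sigma$, and let $0<\epsilon\leq\sigma\leq M$ and $0<\delta<1$. \textsc{Smooth-Ellipsoid} is deterministic and runs in time polynomial in $n$, $\sigma/\epsilon$, $\log(M/\epsilon)$ and $\log(1/\delta)$. With probability at least $1-\delta$ its output satisfies
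$$\tf(\hat S)\leq\OPT+3\tau+\epsilon\qquad\text{and}\qquad f(\hat S)\leq\OPT+4\tau+\epsilon,$$
where $\tau$ is the maximum of $|\xi_S|$ over the queried sets.
\end{theorem}

The conclusion holds whenever the oracle is $(w,\eta)$-balanced, and this is the only use of randomness. For $\epsilon=\Theta(\sigma)$ and $\delta=1/n$ the number of queries is $O(n^{10}\log(nM/\sigma))$. We have not tried to optimize the exponent.

Since only polynomially many sets are queried, $\tau$ behaves like the maximum of polynomially many noise samples.

\begin{cor}\label{cor:tails}
Suppose that $M/\sigma\leq 2^{\mathrm{poly}(n)}$. In polynomial time and with probability at least $1-1/n$, one can find a set whose error is:
\begin{itemize}
\item $O(\sigma\log n)$, for any noise of scale $\sigma$;
\item $O(s\sqrt{\log n})$, for Gaussian noise with standard deviation at most $s=\sigma/2$;
\item at most $(4+\gamma)s$ for any fixed $\gamma>0$, for noise supported in $[-s,s]$ with $s=\sigma/2$.
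\end{itemize}
\end{cor}

\subsection{Information Theoretic Lower Bounds}
Some error is unavoidable. A submodular function can have $n$ nested candidate minimizers, and the value of any one of them can be lowered without changing the value of any other set. The only evidence about which one was lowered is then a single noisy value per candidate.

\begin{theorem}\label{thm:lower}
For every $D>0$ there are submodular functions $f_1,\ldots,f_n$ with values in $[-D,Dn^2]$, all integer multiples of $D$, with the following property. Let $k$ be uniform in $\{1,\ldots,n\}$. Any randomized algorithm, with any number of queries to a noisy oracle for $f_k$, returns a set of error less than $D$ with probability at most:
\begin{itemize}
\item $\big(e^{D^2/s^2}/n\big)^{1/2}$, for Gaussian noise with standard deviation $s$;
\item $e^{D/s}/n$, for Laplace noise with parameter $s$;
\item $D/(2s)+1/n$, for uniform noise on $[-s,s]$.
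\end{itemize}
\end{theorem}

Taking $D=s\sqrt{(\ln n)/2}$, $D=(s\ln n)/2$ and $D=(2-\gamma)s$, respectively, shows that the three bounds of Corollary~\ref{cor:tails} are tight up to constant factors. For exact minimization of integer-valued functions, take $D=1$. Gaussian noise with $s\geq\sqrt{2/\ln n}$ then limits the success probability to $n^{-1/4}$. When $s\leq c/\sqrt{\log n}$, the error in Corollary~\ref{cor:tails} is less than $1$, and hence zero.

\section{Extensions}\label{sec:ext}

\subsection{Constrained Minimization}
\paragraph{Nontrivial minimizers.} To minimize over $\emptyset\neq S\neq N$, fix an element $a$. For each $b\neq a$, run the algorithm on the sets that contain $a$ but not $b$, and on the sets that contain $b$ but not $a$. Each restriction is submodular, and its oracle is balanced if the original one is. One of the runs contains an optimal set. By the first inequality of Theorem~\ref{thm:main}, the output with the smallest noisy value has error at most $4\tau+\epsilon$.

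\paragraph{Convex constraints.} For $x\in[0,1]^n$, the Lov\'asz extension~\cite{Lov83} is $f^L(x)=\int_0^1f(\{i:x_i\geq\theta\})\,d\theta$. It is the average of $f$ over a distribution on prefixes whose mean indicator vector is $x$. Define $\tf^L$ in the same way.

\begin{theorem}\label{thm:convex}
In the setting of Theorem~\ref{thm:main}, let $X\subseteq[0,1]^n$ be a closed convex set that contains a ball of radius $r$ and is given by a separation oracle. In time that is also polynomial in $\log(1/r)$, and with probability at least $1-\delta$, one can find $x\in X$ with $f^L(x)\leq\min_Xf^L+4\tau+\epsilon$.
\end{theorem}

\begin{proof}
Run \textsc{Smooth-Ellipsoid} with $X$ in place of the cube, and return the center in $X$ at which $\tf^L$ is smallest. Averaging Lemma~\ref{lem:cut} over level sets shows that the function $\ell$ computed at a center $x$ satisfies $\ell(x)\geq\tf^L(x)-\tau$, and $\ell(z)\leq f^L(z)+2\tau+\epsilon/2$ for all $z\in[0,1]^n$.

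Let $z^\star$ minimize $f^L$ on $X$ and let $Z=(1-\alpha)z^\star+\alpha X$. Since $\ell$ is affine and $2\alpha M=\epsilon/2$, we have $\ell\leq f^L(z^\star)+2\tau+\epsilon$ on $Z$. The volume of $Z$ is at least $(2\alpha r/\sqrt n)^n$. The volume argument of Appendix~\ref{app:min}, with $T=O(n^2\log(n/(\alpha r)))$, gives a center $x\in X$ and a point $z\in Z$ with $\ell(x)\leq\ell(z)$. Hence $\tf^L(x)\leq f^L(z^\star)+3\tau+\epsilon$. Finally, $f^L\leq\tf^L+\tau$ at the returned center.
\end{proof}

For example, let $f\geq0$ be a cost on the vertex sets of a graph, and let $X$ be given by $x_a+x_b\geq1$ for every edge $ab$. For $x\in X$, every level set with $\theta\leq1/2$ is a vertex cover, and one of them costs at most $2f^L(x)$. Choosing among them by noisy value gives a cover whose cost is at most twice the optimum plus $10\tau+2\epsilon$.

\subsection{Correlated Noise}
Following~\cite{HS17}, call the noise \emph{$d$-correlated} if the noise terms of any family of sets at pairwise Hamming distance greater than $d$ are independent.

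\begin{theorem}
Suppose that the noise has mean zero, lies in $[-s,s]$, and is $d$-correlated with $d=O(\log n/\log\log n)$. Then Theorem~\ref{thm:main} holds with $\sigma=2s$ and $\tau\leq s$, for a suitable choice of $w$.
\end{theorem}

\begin{proof}
We use the coloring argument of Janson~\cite{Jan04}. A $w$-dimensional subcube can be colored greedily with $\chi=(w+1)^d$ colors so that sets of the same color are at distance greater than $d$. Let $Y$ be the total noise on the subcube and $Y_c$ the total on color $c$. By H\"older's inequality and (\ref{eq:mgf}), for $\chi|\lambda|\leq1/\sigma$:
$$\E[e^{\lambda Y}]\leq\prod_c\E[e^{\chi\lambda Y_c}]^{1/\chi}\leq e^{\chi\lambda^2\sigma^22^w}.$$
The proof of Lemma~\ref{lem:balanced} now applies with $2^w/\chi$ in place of $2^w$. If $K$ is the right-hand side of (\ref{eq:w}), we need $2^w/(w+1)^d\geq K$. This holds for some $w=O(\log K+d\log(d+2))$, so $4^w$ remains polynomial.
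\end{proof}

\subsection{Multiplicative Noise}
Suppose that $\tf(S)=\zeta_Sf(S)$, where the $\zeta_S\in[1-\rho,1+\rho]$ are independent with mean $1$. This is additive noise bounded by $\rho M$, so we obtain error $(4+\gamma)\rho M$, with no dependence on $n$. This guarantee is additive. Our argument does not give a constant-factor approximation for nonnegative $f$, because the one set that it trusts may have a value far above $\OPT$. Whether such an approximation exists remains open.

\section{Impossibility for Adversarial Noise}\label{sec:adv}
For completeness we show that the balance condition cannot be dropped, even for additive functions. The argument hides a random sign vector below the noise level, as in~\cite{SV15,HS17}.

\begin{theorem}\label{thm:adv}
Let $\tau>0$ and $\Lambda=\ln(20(Q+1))$. For every randomized algorithm that makes $Q$ queries, there are an additive function $f$ and an oracle with $|\tf-f|\leq\tau$ on which the error is at least $\tau\big(\sqrt{n/(32\Lambda)}-1\big)$ with probability at least $0.9-e^{-n/8}$.
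\end{theorem}

\begin{proof}
Let $\beta=\tau/\sqrt{2n\Lambda}$ and $f(S)=\beta\sum_{i\in S}b_i$, where the $b_i$ are independent uniform signs. The oracle answers $0$ if $|f(S)|\leq\tau$, and answers $f(S)$ otherwise.

Fix the algorithm's coins and consider its run when all answers are $0$. This run determines $Q$ queries and an output, none of which depends on $b$. By Hoeffding's inequality, each of these sets has $|f(S)|>\tau$ with probability at most $2e^{-\Lambda}$. So with probability at least $0.9$ this is the actual run, and the output has value at least $-\tau$. With probability at least $1-e^{-n/8}$, at least $n/4$ signs are negative and $\OPT\leq-\beta n/4$. Averaging over the coins and then fixing $b$ completes the proof.
\end{proof}

\section{More related work}\label{sec:related}
\paragraph{Maximization under persistent noise.} The closest work is that of Hassidim and Singer~\cite{HS17}, who obtain a ratio arbitrarily close to $1-1/e$ for monotone maximization under a cardinality constraint. We take from them the model and the device of averaging over all subsets of a small set. Two other features of our argument have precursors there. Their analysis bounds the effect of smoothing by diminishing returns, and their \textsc{Slick-Greedy} algorithm tries several smoothing sets so that one of them is suitable. Later work treats matroid constraints and non-monotone objectives~\cite{HS18,HWYZ22,BCFLL25}. Maximization with adversarial errors is studied in~\cite{HoS16,Agg26}.

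\paragraph{Minimization with inexact values.} Blais, Canonne, Eden, Levi and Ron~\cite{BCELR19} minimize a submodular function from approximate values, and El Halabi and Jegelka~\cite{HJ20} obtain the $O(n\tau)$ bound quoted above. Both need the error per query to be polynomially smaller than the target error. Ito~\cite{Ito19} considers noise that is redrawn at every query. Online and bandit versions appear in~\cite{HK12,FBS26}. Other restricted forms of access include random samples~\cite{BS17} and, for symmetric functions, comparisons~\cite{FW26}.

\paragraph{Convex optimization with errors.} The Lov\'asz extension of $\tf$ is an approximately convex function. Algorithms and lower bounds for such functions~\cite{BLNR15,SV15,RL16} show a polynomial dependence on the dimension when the errors are adversarial. In convex optimization independent persistent noise is easy to remove, because there are many distinct points with almost the same value as a given one. This does not carry over to the Lov\'asz extension. All points with the same order of coordinates share the same $n+1$ noise terms.

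\paragraph{Other problems with persistent noise.} Sorting with comparisons that cannot be resampled~\cite{BM08} has a similar flavor. Exact recovery is impossible there too, but the error can be kept logarithmic by combining many related queries.

\newpage
\appendix
\section*{Appendix}

\section{Combinatorial Smoothing}\label{app:smooth}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:balanced}}]
Let $\xi$ have mean zero and scale $\sigma$. For $|\lambda|\leq1/\sigma$:
\begin{equation}\label{eq:mgf}
\E[e^{\lambda\xi}]\leq1+\sum_{j\geq2}\frac{|\lambda|^j\,\E|\xi|^j}{j!}\leq1+\lambda^2\sigma^2\big(\E[e^{|\xi|/\sigma}]-1\big)\leq e^{\lambda^2\sigma^2}.
\end{equation}
Fix disjoint $B,H$ with $|H|=w$, and let $Y=\sum_{H'\subseteq H}\xi_{B\cup H'}$. This is a sum of $2^w$ independent terms. Markov's inequality applied to $e^{\pm\lambda Y}$, with $\lambda=\eta/(2\sigma^2)\leq1/\sigma$, gives
$$\Pr\big[|Y|>2^w\eta\big]\leq2\exp\big(2^w(\lambda^2\sigma^2-\lambda\eta)\big)=2\exp\Big(-\frac{2^w\eta^2}{4\sigma^2}\Big)\leq\frac{\delta}{3^n}.$$
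There are at most $3^n$ pairs $(B,H)$, and a union bound completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:sandwich}}]
We apply diminishing returns to each term of the average. Let $H'\subseteq H$. Part (a) follows from $S_{i-1}\setminus H'\subseteq S_{i-1}\subseteq S_{i-1}\cup H'$. In (b) we have $A\cap S_{i-1}\subseteq S_{i-1}\setminus H'$, because $H'$ misses $A$. In (c) we have $S_{i-1}\cup H'\subseteq A\cup S_{i-1}$, because $H'\subseteq A$. None of these sets contains $i$.
\end{proof}

\section{Denoising a Subgradient}\label{app:cut}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:feasible}}]
We check that $\ell^\star$ is feasible with $t=\tau$. By Claim~\ref{clm:sandwich}(a) and balance,
$$f_{S_{i-1}}(i)\leq U(i,H)\leq\widetilde U(i,H)+2\eta\qquad\text{and}\qquad f_{S_{i-1}}(i)\geq L(i,H)\geq\widetilde L(i,H)-2\eta$$
whenever the respective terms are defined. This gives (\ref{lp:up}) and (\ref{lp:low}). For every set $S$,
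$$\ell^\star(S)=f(\emptyset)+\sum_{i\in S}f_{S_{i-1}}(i)\leq f(\emptyset)+\sum_{i\in S}f_{S\cap S_{i-1}}(i)=f(S),$$
with equality when $S$ is a prefix. All window sets are queried, so $|\tf-f|\leq\tau$ on them, and (\ref{lp:win}) and (\ref{lp:pre}) follow.

Finally, (\ref{lp:win}) and (\ref{lp:pre}) at the empty set force $t\geq0$. The program is feasible and bounded, so it has an optimal solution.
\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:window}}]
If $m=n$, take $p=0$. Otherwise $m=2w$. If no window has $w$ or more elements outside $A$, take $p=n-m$. Then (i) holds, and $|W_p\cap A|>w$ gives (ii).

In the remaining case let $p$ be the least index with $|W_p\setminus A|\geq w$, so that (i) holds. If $p=0$ we are done. If $p>0$, then $|W_{p-1}\setminus A|\leq w-1$. The window $W_p$ has just one element that is not in $W_{p-1}$, so $|W_p\setminus A|\leq w$. Hence $|W_p\cap A|\geq w$.
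\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cut}}]
By Claim~\ref{clm:feasible} we have $t\leq\tau$, so (a) is constraint (\ref{lp:pre}).

For (b), fix $A$, let $W_p$ be the window from Claim~\ref{clm:window}, and put $q=p+m$. Define
$$A_1=A\cap S_q,\qquad A_2=A_1\cup S_p.$$
Then $A_2$ is a window set.

\emph{Elements after the window.} We show that
\begin{equation}\label{eq:after}
u(A\setminus S_q)\leq f(A)-f(A_1)+4\eta\,|A\setminus S_q|.
\end{equation}
If $q=n$, both sides are zero. Otherwise, by (i), there is $H\subseteq W_p\setminus A$ with $|H|=w$. For every $i\in A$ with $i>q$:
\begin{align*}
u_i&\leq\widetilde U(i,H)+2\eta&&\text{by (\ref{lp:up})}\\
&\leq U(i,H)+4\eta&&\text{by balance}\\
&\leq f(A\cap S_i)-f(A\cap S_{i-1})+4\eta&&\text{by Claim~\ref{clm:sandwich}(b).}
\end{align*}
The difference $f(A\cap S_i)-f(A\cap S_{i-1})$ is zero when $i\notin A$. The sum over $i\in A\setminus S_q$ therefore telescopes to (\ref{eq:after}).

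\emph{Elements before the window.} We show that
\begin{equation}\label{eq:before}
u(S_p\setminus A)\geq f(A_2)-f(A_1)-4\eta\,|S_p\setminus A|.
\end{equation}
If $p=0$, both sides are zero. Otherwise, by (ii), there is $H\subseteq W_p\cap A$ with $|H|=w$. Since $W_p\subseteq S_q$, we have $H\subseteq A_1$. For every $i\leq p$ with $i\notin A$:
\begin{align*}
u_i&\geq\widetilde L(i,H)-2\eta&&\text{by (\ref{lp:low})}\\
&\geq L(i,H)-4\eta&&\text{by balance}\\
&\geq f(A_1\cup S_i)-f(A_1\cup S_{i-1})-4\eta&&\text{by Claim~\ref{clm:sandwich}(c) applied to }A_1.
\end{align*}
The difference $f(A_1\cup S_i)-f(A_1\cup S_{i-1})$ is zero when $i\in A\cap S_p$. The sum over $i\in S_p\setminus A$ therefore telescopes to (\ref{eq:before}).

\emph{The window.} The set $A$ is obtained from $A_2$ by deleting $S_p\setminus A$ and inserting $A\setminus S_q$. Thus
\begin{align*}
\ell(A)&=\ell(A_2)-u(S_p\setminus A)+u(A\setminus S_q)\\
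&\leq\ell(A_2)-f(A_2)+f(A)+4n\eta&&\text{by (\ref{eq:after}) and (\ref{eq:before})}\\
&\leq t+\xi_{A_2}+f(A)+4n\eta&&\text{by (\ref{lp:win})}\\
&\leq f(A)+2\tau+4n\eta.&&\qedhere
\end{align*}
\end{proof}

\section{Minimization under Noise}\label{app:min}

\subsection*{Approximation guarantee}
We use one standard fact~\cite{GLS88}. The smallest ellipsoid that contains half of an ellipsoid $E\subset\mathbb{R}^n$, cut through its center, has an explicit formula, and its volume is at most $e^{-1/(2n+2)}\,\mathrm{vol}(E)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By the choice of $w$ we have $2^w=O\big(n^2(\sigma/\epsilon)^2(n+\log(1/\delta))\big)$. There are at most $T$ calls to \textsc{Smooth-Cut}. Each makes at most $n(n+1)4^w$ queries and solves a linear program of polynomial size. This gives the running time.

By Lemma~\ref{lem:balanced} the oracle is $(w,\eta)$-balanced with probability at least $1-\delta$. Assume that it is. Then no call fails, and Lemma~\ref{lem:cut} applies to every call, with $4n\eta=\epsilon/2$.

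Let $S^\star$ be a minimizer of $f$, and let
$$Z=(1-\alpha)\one_{S^\star}+\alpha[0,1]^n\subseteq[0,1]^n.$$
Consider any function $\ell$ returned during the run. By Lemma~\ref{lem:cut}(b), $\ell(S^\star)\leq\OPT+2\tau+\epsilon/2$. Also $\ell\leq M+2\tau+\epsilon/2$ at every vertex of the cube, and hence on the whole cube. Since $\ell$ is affine and $\alpha(M-\OPT)\leq2\alpha M=\epsilon/2$:
\begin{equation}\label{eq:Z}
\ell(z)\leq\OPT+2\tau+\epsilon\qquad\text{for all }z\in Z.
\end{equation}

We claim that in some iteration the center $x$ lies in the cube and its function $\ell$ satisfies $\ell(x)\leq\ell(z)$ for some $z\in Z$. If the loop exits early, then $\ell$ is constant and the claim holds. Otherwise, the initial ball contains $Z$ and has volume at most $n^{n/2}$, and the final ellipsoid has volume at most
$$n^{n/2}e^{-T/(2n+2)}<\alpha^n=\mathrm{vol}(Z).$$
So some $z\in Z$ leaves the ellipsoid in some iteration, and in that iteration $\langle a,z-x\rangle>0$. A facet cut keeps the whole cube. Hence $a=\nabla\ell$ and $\ell(x)<\ell(z)$, as claimed.

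Consider that iteration, and relabel the elements so that $x_1\geq\cdots\geq x_n$ is the order used. Put $x_0=1$, $x_{n+1}=0$ and $\lambda_k=x_k-x_{k+1}$ for $0\leq k\leq n$. The $\lambda_k$ are nonnegative, they sum to $1$, and $x=\sum_k\lambda_k\one_{S_k}$. All prefixes were queried, so by Lemma~\ref{lem:cut}(a) and (\ref{eq:Z}):
$$\tf(\hat S)\leq\sum_{k=0}^n\lambda_k\tf(S_k)\leq\ell(x)+\tau\leq\ell(z)+\tau\leq\OPT+3\tau+\epsilon.$$
Since $\hat S$ was queried, $f(\hat S)\leq\tf(\hat S)+\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:tails}}]
Take $\delta=1/(2n)$. Take $\epsilon=\sigma/2$ in the first two cases, and $\epsilon=\min\{\gamma,1\}s$ in the third. The number of queries is then at most some $Q=\mathrm{poly}(n)$. In the third case $\tau\leq s$, and we are done.

In the other cases, list the distinct queried sets in order of first appearance. The event that the $j$th of them equals $S$ is determined by the noise on sets other than $S$, so it is independent of $\xi_S$. Therefore, for every $\theta$,
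$$\Pr[\tau>\theta]\leq Q\cdot\max_S\Pr[|\xi_S|>\theta].$$
For noise of scale $\sigma$ the last probability is at most $2e^{-\theta/\sigma}$. For Gaussian noise it is at most $2e^{-\theta^2/(2s^2)}$. So with probability at least $1-1/(2n)$ we have $\tau\leq\sigma\ln(4nQ)$ and $\tau\leq s\sqrt{2\ln(4nQ)}$, respectively.
\end{proof}

\subsection*{Information theoretic lower bounds}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Let $N=\{1,\ldots,n\}$, let $S_k=\{1,\ldots,k\}$, and define
$$c(S)=\sum_{j\in S}j-\frac{|S|(|S|+1)}{2}.$$
This is an integer in $[0,n^2]$, and it vanishes on the prefixes. Expanding the quadratic gives
$$c(S)+c(T)-c(S\cup T)-c(S\cap T)=|S\setminus T|\cdot|T\setminus S|.$$
Let $f_0=Dc$. For $1\leq k\leq n$, let $f_k$ equal $f_0$ except that $f_k(S_k)=-D$.

Each $f_k$ is submodular. For nested $S,T$ the submodular inequality is an identity. For other pairs, $f_0$ satisfies it with slack at least $D$. Passing to $f_k$ lowers $f(S)+f(T)$ by at most $D$ and does not raise $f(S\cup T)+f(S\cap T)$. The only set whose error for $f_k$ is less than $D$ is $S_k$.

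Let $P_k$ be the joint law of all $2^n$ noisy values and the algorithm's coins when the function is $f_k$. Let $G_k$ be the event that the output is $S_k$. These events are disjoint, so $\sum_{k\geq1}P_0(G_k)\leq1$. The law $P_k$ differs from $P_0$ only in that one coordinate is shifted by $D$. We bound the success probability $\frac1n\sum_{k\geq1}P_k(G_k)$ in each case.
\begin{itemize}
\item For Gaussian noise, the likelihood ratio $dP_k/dP_0$ has second moment $e^{D^2/s^2}$ under $P_0$. By Cauchy--Schwarz, $P_k(G_k)\leq\big(e^{D^2/s^2}P_0(G_k)\big)^{1/2}$. Concavity of the square root gives the bound.
\item For Laplace noise, the likelihood ratio is at most $e^{D/s}$, so $P_k(G_k)\leq e^{D/s}P_0(G_k)$.
\item For uniform noise, the total variation distance between $P_k$ and $P_0$ is at most $D/(2s)$, so $P_k(G_k)\leq P_0(G_k)+D/(2s)$.\qedhere
\end{itemize}
\end{proof}

\section{Additional Examples}\label{app:examples}

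\paragraph{Minimizing a smoothed surrogate fails.} Let $n$ be even, let $|A|=n/2$, and define
$$f(S)=n\min\{1,|A\setminus S|\}+n\min\{1,|S\setminus A|\}+|S\cap A|-|S\setminus A|.$$
This function is submodular. We have $f(A)=n/2$, and $f(S)\geq n$ for every other set $S$.

Take any smoothing set $H$ with $5\leq|H|\leq n/4$, and let $F(S)=2^{-|H|}\sum_{H'\subseteq H}f(S\cup H')$ for $S\subseteq N\setminus H$. At least one of $H\cap A$ and $H\setminus A$ has three or more elements. In the first case,
$$F(A\setminus H)-F(\emptyset)=|A\setminus H|-n2^{-|H\cap A|}\geq n/4-n/8>0.$$
In the second case,
$$F(A\setminus H)-F(N\setminus H)=|N\setminus(A\cup H)|-n2^{-|H\setminus A|}\geq n/4-n/8>0.$$
So $A\setminus H$ never minimizes $F$. A minimizer of $F$, completed by any subset of $H$, has error at least $n/2$. Scaling $f$ makes this error arbitrarily large, even though the oracle is exact.

\paragraph{Exhaustive search fails.} Let the noise be Gaussian with standard deviation $s$, and let $f(S)=s|S|/(10\sqrt n)$. Since $1.1^2/2<\ln2$, with probability $1-o(1)$ some set has noise below $-1.1s\sqrt n$, and hence noisy value below $-s\sqrt n$. There are at most $e^{0.33n}$ sets of size at most $n/10$, and each has noise below $-0.9s\sqrt n$ with probability at most $e^{-0.405n}$. So with probability $1-o(1)$ the set with the smallest noisy value has more than $n/10$ elements, and its error exceeds $s\sqrt n/100$.

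\end{document}
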